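\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cU}{\mathcal U}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SW}{\mathrm{SW}}

\title[The Minimal End-Periodic Stretch Factor]{The Minimal End-Periodic Stretch Factor in Every Core Characteristic}
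\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $m\geq 1$, we determine the smallest Handel--Miller stretch factor of a strongly irreducible end-periodic homeomorphism with core characteristic $-m$. It is $4^{1/m}$ when $m=1$ or $m$ is even, and the largest real root of $x^m-x-3$ otherwise. With no irreducibility hypothesis, the smallest stretch factor greater than $1$ is $2^{1/m}$.
\end{abstract}

\maketitle

\section{Introduction}

All of the recurrent dynamics of an end-periodic homeomorphism $f:\Sigma\to\Sigma$ takes place in a compact subsurface, called a core. The largest Euler characteristic of a core is the \emph{core characteristic} $\chi(f)$ of Field--Kent--Leininger--Loving \cite{FKLL25}. The complexity of the dynamics is measured by the Handel--Miller stretch factor $\lambda(f)$. The role of pseudo-Anosov maps is played by the \emph{strongly irreducible} maps, whose compactified mapping tori are hyperbolic with totally geodesic boundary \cite{FKLL23}.

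For surfaces of finite type, finding the least stretch factor of a given complexity is a long-standing problem. Penner showed that the least pseudo-Anosov stretch factor $\delta_g$ in genus $g$ satisfies $\log\delta_g\asymp 1/g$ \cite{Pen91}. The value of $\delta_g$ is known in genus two \cite{CH08}, but not in higher genus. It is not even known whether $\delta_g^{\,g}$ converges \cite{McM00}, although Hironaka's examples suggest that it tends to the square of the golden ratio \cite{Hir10}. There are sharp results for fully-punctured maps \cite{HT} and for braids \cite{TZ}.

In the end-periodic setting, Loving--Wu proved an analogue of Penner's bound and showed that its order of growth is optimal \cite{LW25}. Hillen--Loving--Wu then realized every weak Perron number as an end-periodic stretch factor, and asked for the minimal stretch factor with a given core characteristic \cite[Question 10.1]{HLW}. We answer this question for every core characteristic, both in general and among strongly irreducible maps.

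\begin{maintheorem}
Let $m\geq1$, and consider the end-periodic homeomorphisms $f$ with $\chi(f)=-m$.
\begin{enumerate}
\item The least value of $\lambda(f)$ greater than $1$ is $2^{1/m}$.
\item The least value of $\lambda(f)$ with $f$ strongly irreducible is
\[
\lambda_m=\begin{cases}
4^{1/m} & \text{if $m=1$ or $m$ is even},\\
\text{the largest real root of } x^m-x-3 & \text{if $m\geq3$ is odd}.
\end{cases}
\]
\end{enumerate}
\end{maintheorem}

In particular $\lambda_m^{\,m}\to4$, which settles the end-periodic counterpart of the golden ratio question. The proof also bears on two related questions of \cite{HLW}, concerning the number of ends and the complexity at the ends. The minimum in (1), and the minimum in (2) for even $m$, are attained on the ladder surface, by maps whose mapping tori have boundary of arbitrarily large genus. For odd $m$, the mapping torus of every minimizer in (2) is bounded by exactly two surfaces of genus two.

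The usual lower bounds for stretch factors involve the number of edges of an invariant graph or train track \cite{Pen91,HS07,AKR15,Hil}. This number can be three times the absolute value of the Euler characteristic, so those bounds are not sharp. Here the attracting ends provide a fixed base point. By following a shortest loop at that point, we replace the number of edges with the rank of the graph. The closest earlier estimate we know is the bound of Alsed\`a--Baldwin--Llibre--Misiurewicz for tree maps, which depends only on the number of endpoints of the tree \cite{ABLM97}. The constant $4$ comes from an Euler characteristic count on the boundary of the mapping torus.

Our examples are assembled from rectangles, like those of \cite{HLW} and the geometric types of Bonatti--Langevin \cite{BL98}. We certify their irreducibility with twisted homology, in the spirit of the sutured torsion of Friedl--Juh\'asz--Rasmussen \cite{FJR11}.

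\subsection*{Structure of the Paper}
Section \ref{background} collects the facts we need about end-periodic maps. In Section \ref{bands} we encode $f$ by a map of a based graph of rank at most $|\chi(f)|$. Section \ref{warmup} proves the lower bound in (1), and introduces the method in its simplest form. Section \ref{exits} refines the method, and Section \ref{three} applies the refinement to prove the lower bound in (2). The minimizers are built in Section \ref{plumbing}, and those for (2) are shown to be strongly irreducible in Section \ref{irreducible}. Section \ref{discussion} lists some remaining questions.

\section{Background}\label{background}

\subsection{End-periodic homeomorphisms}
Throughout, $\Sigma$ is a connected oriented surface with finitely many ends, all accumulated by genus, and $f:\Sigma\to\Sigma$ preserves orientation. We call $f$ \emph{end-periodic} if each end is attracting or repelling for a power of $f$.

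A \emph{positive ladder} is an open neighborhood $U_+$ of the attracting ends, bounded by finitely many curves, such that $f(U_+)\subset U_+$ and the sets $f^k(U_+)$ leave every compact set. A \emph{negative ladder} $U_-$ is a positive ladder for $f^{-1}$. If $U_+$ and $U_-$ are disjoint, then $Y=\Sigma-(U_+\cup U_-)$ is a \emph{core}, and we write $\partial_\pm Y=\partial U_\pm$. Cores are not allowed to have disk components; this is automatic when their boundary curves are essential. The \emph{core characteristic} $\chi(f)$ is the maximum of $\chi(Y)$ over all cores. The \emph{escaping sets} are $\cU_\pm=\bigcup_{k\in\ZZ}f^k(U_\pm)$.

A \emph{line} is a properly embedded copy of $\mathbb R$ which cannot be properly homotoped out of every compact set. An essential simple closed curve or a line is \emph{periodic} if a power of $f$ fixes it up to proper homotopy. An essential simple closed curve is \emph{reducing} if it is isotopic into $\cU_+$ and also into $\cU_-$. We say that $f$ is \emph{atoroidal} if it has no periodic curves, and \emph{strongly irreducible} if in addition it has no periodic lines and no reducing curves. If $f$ is atoroidal, then the forward iterates of an essential closed curve cannot all be homotoped into one compact set \cite[Lemma 2.1]{LMT}.

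\subsection{Handel--Miller theory}
Fix a complete hyperbolic metric on $\Sigma$ containing no half-plane. Given two disjoint ladders, discard their inessential boundary curves and tighten the others to geodesics, collapsing annuli. This does not decrease $\chi(Y)$. The two ladders may now share boundary curves, which we allow. The following facts are due to Handel and Miller; see \cite[Section 4]{CCF21}.

\begin{theorem}\label{HM}
After an isotopy, $f$ is an end-periodic homeomorphism for which the tightened sets $U_\pm$ are ladders and the following hold.
\begin{enumerate}
\item Each of the sets $\cJ^\pm=\bigcup_{k\in\ZZ}f^k(\partial U_\pm)$ is a union of disjoint geodesics.
\item The sets $\Lambda^\mp=\overline{\cJ^\pm}-\cJ^\pm$ are transverse, $f$-invariant geodesic laminations, and $\Lambda^\mp$ is the frontier of $\cU_\pm$.
\item Every half-leaf of $\Lambda^\pm$ enters $U_\pm$.
\end{enumerate}
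\end{theorem}

The \emph{stretch factor} $\lambda(f)$ is the exponential of the topological entropy of $f$ on the compact set $\Lambda^+\cap\Lambda^-$. It is independent of the choices made. We set $\lambda(f)=1$ if the laminations are empty.

\subsection{Mapping tori}
The quotients $S_\pm=\cU_\pm/\langle f\rangle$ are closed oriented surfaces whose components have genus at least two. The mapping torus of $f$ is the interior of a compact irreducible $3$-manifold $N$ with incompressible boundary $S_+\sqcup S_-$. The surfaces $S_\pm$ are leaves of a taut foliation, so they minimize the Thurston norm. The manifold $N$ is atoroidal if and only if $f$ is, and it is acylindrical if $f$ is strongly irreducible. For all of this, see \cite[Section 3]{FKLL23} and \cite[Section 2.1]{LMT}.

The group $\pi_1(N)$ acts on the universal cover $\widetilde\Sigma$ as the group of all lifts of powers of $f$. Call the components of the preimage of $\cU_+$, and the components of the preimage of $\cU_-$, \emph{escaping domains}. They correspond equivariantly to the boundary components of $\widetilde N$.

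\begin{lemma}\label{acyl}
The map $f$ is strongly irreducible if and only if $N$ is atoroidal and acylindrical. In this case, no nontrivial element of $\pi_1(N)$ preserves two different escaping domains.
\end{lemma}

\begin{proof}
Suppose $N$ is atoroidal and acylindrical. The last assertion follows from the annulus theorem, and it excludes reducing curves. There are no periodic curves since $N$ is atoroidal.

Suppose $L$ is a periodic line, with lift $\widetilde L$. Some lift $h$ of a power $f^k$, $k>0$, preserves $\widetilde L$ and its orientation up to a lifted proper homotopy. Then $h$ preserves the escaping domains containing the two ends of $\widetilde L$. These must be the same domain $D$, which we may assume is positive. Let $C_j$ and $C_j'$ be the components of the preimage of $f^j(U_+)$ containing the two ends, so that $h(C_j)=C_{j+k}$ and $h(C'_j)=C'_{j+k}$. Applying high powers of $h$ to a path in $D$ from $C_0$ to $C_0'$ shows that $C_j=C_j'$ for every $j$. Hence $L$ is properly homotopic into every $f^j(U_+)$, a contradiction.
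\end{proof}

\section{The Band Graph}\label{bands}

Let $f$ and $U_\pm$ be as in Theorem \ref{HM}, and set $X=\Sigma-U_-$. Then $f(X)\subset X$, and $\Lambda^-\cap X$ is a compact union of disjoint arcs in $Y$ with endpoints on $\partial X$. Two arcs are \emph{parallel} if they bound a rectangle in $X$ together with two segments of $\partial X$. There are finitely many parallel classes. The two outermost arcs of a class bound a rectangle, which we call a \emph{band}. We picture these arcs as its vertical \emph{sides}; they may coincide. The bands are disjoint, and we denote their union by $\cB$.

Let $B'$ be a band. The rectangle $f^{-1}(B')$ has its sides in $\Lambda^-$ and its horizontal ends in $\overline{U_-}$, and the geodesics of $\partial X$ cross it from side to side. So each component of $f^{-1}(B')\cap X$ lies between two parallel arcs, and is a vertical subrectangle of a band. We call it a \emph{sub-band}. Its image is a horizontal subrectangle of $B'$. In particular
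\begin{equation}\label{forward}
f(X-\cB)\subset X-\cB.
\end{equation}
The \emph{band digraph} has a vertex for each band, and an arrow $B\to B'$ for each sub-band of $B$ mapping into $B'$. Let $T$ be its adjacency matrix. Every vertex has an outgoing arrow.

\begin{lemma}\label{coding}
Every bi-infinite path in the band digraph is the itinerary of a point of $\Lambda^+\cap\Lambda^-$. If there is at least one band, then $\lambda(f)$ is the spectral radius of $T$. In all cases,
\[
\lambda(f)=\max\Big\{1,\ \limsup_{k\to\infty}\ i\big(f^k(\partial_-Y),\partial_+Y\big)^{1/k}\Big\}.
\]
\end{lemma}

\begin{proof}
Fix a bi-infinite path. Intersecting nested sub-bands gives an arc $\alpha_k$ of $\Lambda^-\cap X$ which follows the path from time $-k$ onwards. The endpoints of $f^k(\alpha_k)$ lie in $\Lambda^-\cap\cJ^-$. An accumulation point of these has the given itinerary. It is not in $\cU_-$, so it lies in $\Lambda^+\cap\Lambda^-$.

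The points with a given itinerary form a possibly degenerate rectangle disjoint from $\cU_+\cup\cU_-$. Leaves of $\Lambda^\mp$ are limits of $\cJ^\pm\subset\cU_\pm$, so $\Lambda^+\cap\Lambda^-$ meets this rectangle only at its corners. The itinerary map is therefore a finite-to-one semiconjugacy onto the shift defined by $T$, and it preserves entropy.

The components of $\cJ^+\cap X$ are disjoint, so they fall into finitely many isotopy classes. If a class occurs in $f^{-k}(\partial_+Y)\cap X$ for infinitely many $k$, then it consists of arcs, and these accumulate on a parallel arc of $\Lambda^-$. Conversely, the class of each band occurs for infinitely many $k$. So for large $k$ every component of $f^{-k}(\partial_+Y)\cap X$ is parallel to a band, and the vectors $v_k$ counting these components satisfy $v_{k+1}=Tv_k$. Each coordinate of $v_k$ is positive infinitely often, and the intersection number in the statement is twice the sum of the coordinates. The formula follows.
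\end{proof}

From now until the end of Section \ref{three}, we choose the representative $f$ and the tightened ladders so that $\chi(Y)$ is as large as possible. Thus $|\chi(Y)|$ is at most the number $m=|\chi(f)|$ associated to the original map.

\begin{lemma}\label{minimal}
Every essential arc in $Y$ with both endpoints on $\partial X$ meets $f(X)$. Every vertex of the band digraph has an incoming arrow.
\end{lemma}

\begin{proof}
Suppose such an arc misses $f(X)$. Adding a thin neighborhood of it to $U_-$ gives a set between $U_-$ and $f(U_-)$, which is again a negative ladder. This raises $\chi(Y)$ by one and creates no disk component, a contradiction. The second claim is the first applied to a side of a band.
\end{proof}

A \emph{region} is a component of $X-\cB$. Call a region \emph{large} if it is not simply connected. Every region meeting $U_+$ is large. The \emph{band graph} $Q$ has an edge for each band, a vertex for each simply connected region, and a single base vertex $*$ representing all of the large regions.

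By \eqref{forward}, $f$ maps each region into a region. A large region contains an essential loop, so it maps into a large region. Reading the sub-bands of each band from one side to the other now defines a graph map $g:Q\to Q$ which fixes $*$ and has transition matrix $T$.

\begin{definition}
Let $Q$ be a finite connected graph with base vertex $*$. An edge path is \emph{reduced} if it does not backtrack at any vertex other than $*$. A \emph{based immersion} is a map $g:Q\to Q$ which fixes $*$, sends vertices to vertices and edges to nontrivial edge paths, and has the following properties.
\begin{enumerate}
\item[(I1)] The image of a reduced path is reduced.
\item[(I2)] There is a bound, independent of $k$ and of the edge $e$, on the number of edges in a subpath of $g^k(e)$ whose interior avoids $*$.
\end{enumerate}
Paths are never tightened at $*$. We write $\rho(g)$ for the spectral radius of the transition matrix of $g$.
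\end{definition}

\begin{proposition}\label{graph}
The band graph is connected, $b_1(Q)\leq m$, and $g$ is a based immersion.
\end{proposition}

\begin{proof}
By Lemmas \ref{coding} and \ref{minimal}, every band meets $\Lambda^+$. A leaf of $\Lambda^+$ stays in $X$ and reaches $U_+$, so $Q$ is connected. Let $E$ be the number of bands and $V$ the number of simply connected regions. The components of $Y-\cB$ lying in large regions are not disks. Hence $\chi(Y)\leq V-E=-b_1(Q)$.

Suppose (I1) fails. Then some component of $X-f^{-1}(\cB)$ maps into a simply connected region, with two of its sides mapping into the same side of that region. In $\widetilde\Sigma$, these two sides are different arcs in which one leaf meets one lift of a component of $X$. This is impossible, since that lift is convex.

For (I2), let $\tau\subset\partial X$ be a horizontal end of the band $e$. Then $g^k(e)$ records the bands crossed by the geodesic $f^k(\tau)\subset\cJ^-$. A subpath avoiding $*$ comes from a single component of $\cJ^-\cap Y$. These components are disjoint geodesic arcs and curves, so they lie in finitely many isotopy classes and cross the bands a bounded number of times.
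\end{proof}

\section{Warm Up: The Bound $2^{1/m}$}\label{warmup}

In this section and the next, $g:Q\to Q$ is any based immersion.

Let $Z\subset Q$ be a $g$-invariant subgraph which contains all vertices, and suppose no edge outside $Z$ maps into $Z$. Let $Z_*$ be the component of $Z$ containing $*$. Define $Q/Z$ by collapsing each component of $Z$ to a point, and then identifying with $*$ those components which contain a cycle.

\begin{lemma}\label{collapse}
The maps induced by $g$ on $Z_*$ and on $Q/Z$ are based immersions, and $b_1(Z_*)+b_1(Q/Z)\leq b_1(Q)$.
\end{lemma}

\begin{proof}
The claim for $Z_*$ is clear. By (I1), a component containing a cycle maps into a component containing a cycle or $*$, so $g$ descends to $Q/Z$. The vertices of $Q/Z$ other than $*$ come from trees not containing $*$. A reduced path can be lifted through such a tree, and stays reduced when the tree is collapsed. This gives (I1), and (I2) is inherited. Finally, collapsing $Z_*$ lowers $b_1$ by $b_1(Z_*)$. Collapsing any other component with a cycle lowers $b_1$ by at least one, and identifying the resulting vertex with $*$ raises it by one.
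\end{proof}

An \emph{excursion} is a nontrivial reduced path from $*$ to $*$ whose interior avoids $*$. An \emph{exit} is a point $x\neq*$ with $g(x)=*$. By (I1), if an excursion passes through exits $n$ times, then its image is a concatenation of $n+1$ excursions.

Let $\cW$ be a set of concatenations of excursions. Its \emph{span} $\langle\cW\rangle$ is the graph with one edge for each edge of $Q$ crossed by $\cW$. All ends of edges at $*$ are glued together, and the other ends are glued only as required by the turns that $\cW$ takes. The span is connected, has no vertex of valence one except possibly $*$, and maps to $Q$ injectively on edges.

Identifying vertices of a connected graph raises its first Betti number. So does adding edges, provided that the result is connected and has no new vertex of valence one. Hence $b_1\langle\cW\rangle\leq b_1(Q)$, and adding to $\cW$ a path which does not lift to $\langle\cW\rangle$ strictly raises $b_1$. Note also that if $w$ lifts to $\langle\cW\rangle$, then $g(w)$ lifts to $\langle g(\cW)\rangle$.

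Given an excursion $w_0$, we set
\[
w_k=g^k(w_0),\qquad Q_k=\langle w_0,\dots,w_k\rangle,\qquad Q_\infty=\langle w_0,w_1,\dots\rangle .
\]

\begin{lemma}\label{chain}
The numbers $b_1(Q_k)$ are positive, and strictly increase until $Q_k=Q_\infty$. In particular $Q_{r-1}=Q_\infty$, where $r=b_1(Q)$.
\end{lemma}

\begin{proof}
If $b_1(Q_{k+1})=b_1(Q_k)$, then $w_{k+1}$ lifts to $Q_k$. Applying $g$ and using induction, so does every later $w_j$.
\end{proof}

\begin{proposition}\label{two}
If $\rho=\rho(g)>1$, then $\rho^{\,b_1(Q)}\geq2$.
\end{proposition}

\begin{proof}
By the Perron--Frobenius theorem, the edges can be given nonnegative lengths, not all zero, with $|g(e)|=\rho|e|$. Collapsing the edges of length zero by Lemma \ref{collapse}, we may assume that all lengths are positive. Excursions exist by (I2). Let $w_0$ be a shortest one, and let $r=b_1(Q)$.

By (I2), some $w_k$ passes through an exit. By Lemma \ref{chain}, one of $w_0,\dots,w_{r-1}$ does. So $w_r$ consists of at least two excursions, and $\rho^r|w_0|=|w_r|\geq2|w_0|$.
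\end{proof}

Together with Lemma \ref{coding} and Proposition \ref{graph}, this proves the lower bound in part (1) of the Main Theorem.

\section{Counting Exits}\label{exits}

The \emph{Whitehead graph} of a point $x\neq*$ has a vertex for each direction at $x$, and an edge for each turn at $x$ taken by some path $g^k(e)$ with $k\geq0$. Counting an interior point of an edge as having valence two, define the \emph{exit number}
\[
\kappa(g)=\sum_{x\text{ an exit}}\big(\operatorname{valence}(x)-1\big).
\]
A \emph{phase function modulo $m$} is a locally constant map $\varphi:Q-\{*\}\to\ZZ/m$ such that $\varphi(g(x))=\varphi(x)+1$ whenever $g(x)\neq*$.

\begin{proposition}\label{refined}
Suppose that $g$ has irreducible transition matrix, that $\rho=\rho(g)>1$, and that the Whitehead graph of every exit is connected. Let $m\geq b_1(Q)$.
\begin{enumerate}
\item We have $\rho^m\geq\kappa(g)+1$.
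\item If $\kappa(g)\geq3$, $m\geq3$ and $\rho^m<\rho+3$, then there is a phase function modulo $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Give the edges their positive Perron--Frobenius lengths, scaled so that a shortest excursion $w_0$ has length $1$, and let $g$ stretch each edge uniformly. By irreducibility, the paths $w_k$ cross every edge and take every turn of every Whitehead graph. Hence:
\begin{itemize}
\item[($\dagger$)] any set of paths with span $Q_\infty$ takes at least $\kappa(g)$ different turns at exits.
\end{itemize}
Each passage of $w_0,\dots,w_k$ through an exit produces its own interior visit of $w_{k+1}$ to $*$. So $Q_k=Q_\infty$ implies $\rho^{k+1}\geq\kappa(g)+1$. With Lemma \ref{chain}, this proves (1).

The hypotheses of (2) imply that $\rho<2$, $\rho^{m-1}<4$ and $4\leq\rho^m<5$. Therefore $Q_{m-2}\neq Q_\infty$. It follows that $b_1(Q_k)=k+1$ for $0\leq k\leq m-1$, and that $Q_{m-1}=Q_\infty=Q$. Moreover, $w_0,\dots,w_{m-1}$ pass through exits exactly three times in total, and
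\[
w_m=u_1u_2u_3u_4
\]
for excursions $u_i$ with $1\leq|u_i|<\rho$. Define the \emph{level} of an excursion to be the least $j$ such that it lifts to $Q_j$. Comparing Betti numbers, an excursion of level $j$ together with $w_0,\dots,w_{j-1}$ has span $Q_j$.

\medskip
\noindent\emph{Step 1: $w_{m-1}$ is an excursion.} One of the excursions $u$ making up $w_{m-1}$ has level $m-1$. By ($\dagger$), the paths $w_0,\dots,w_{m-2},u$ account for all three passages. Any other excursion in $w_{m-1}$ would therefore map to a single $u_i$, of length at least $\rho$. So there is no other.

Consequently the image of $Q_{m-2}$ contains no exit. By ($\dagger$), every excursion of level $m-1$ takes at least three different turns at exits.

\medskip
\noindent\emph{Step 2: each $u_i$ has level at most $1$.} Let $u$ have level $j\leq m-2$. Then $g(u)$ is an excursion which lifts to $Q_{j+1}$. Since $w_j$ lifts to $\langle w_0,\dots,w_{j-1},u\rangle$, the path $w_{j+1}$ lifts to $\langle w_0,\dots,w_j,g(u)\rangle$. So $g(u)$ has level exactly $j+1$. By Step 1, an excursion of any level $j$ thus has length at least $4\rho^{j-m}>\rho^{j-1}$. The claim follows because $|u_i|<\rho$.

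\medskip
\noindent\emph{Step 3: each $u_i$ has level $0$.} We show that every excursion of level $1$ has length at least $|w_1|=\rho$.

By a \emph{lollipop} we mean a circle with an arc attached at one end. The graph $Q_0$ has rank one, so it is a circle through $*$ or a lollipop with free end $*$. Being shortest, $w_0$ goes around it once. Since $g^{m-2}(w_1)$ meets an exit, $w_1$ crosses an edge outside $Q_0$. As $b_1(Q_1)=2$, the graph $Q_1$ is obtained from $Q_0$ by attaching either an arc at both ends or a lollipop at its free end. Call the attached piece the \emph{ear}, and let $\varepsilon$ be the path which runs through it once, from $Q_0$ back to $Q_0$.

The path $\varepsilon$ extends within $Q_0$ to an excursion of level $1$, and $g^{m-2}(Q_0)$ contains no exit. So $g^{m-2}(\varepsilon)$ takes at least three different turns at exits. On the other hand, $g^{m-2}(w_1)$ passes through exits only three times, so $w_1$ runs through the ear only once. If the ear is a lollipop, then some passage comes from its circle, since each turn on its arc is taken twice. Hence $w_1$ goes around that circle only once. In both cases, with a suitable orientation of $\varepsilon$,
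\[
w_1=\alpha\,\varepsilon\,\beta
\]
where $\alpha$ and $\beta$ are possibly trivial paths in $Q_0$.

Suppose $|\alpha|\geq\frac12$. Then $\alpha$ begins with the first half of $w_0$ or of its reverse. So $g^{m-1}(\alpha)$ begins with one half of $w_{m-1}$. Both halves of $w_{m-1}$ meet exits, because $|u_1|,|u_4|<\rho<\rho^m/2$. But $g^{m-2}(\alpha)$ meets no exit, so $g^{m-1}(\alpha)$ is an initial segment of $u_1$. By Step 2, $u_1$ lifts to $Q_{m-2}$ and meets no exit. This is a contradiction. Hence $|\alpha|<\frac12$, and likewise $|\beta|<\frac12$.

It follows that $\alpha$ and $\beta$ are shortest paths in $Q_0$ between $*$ and the ends of $\varepsilon$. They are also shortest in $Q_1$, since $|\alpha\varepsilon|$ and $|\varepsilon\beta|$ exceed $\frac12$. An excursion of level $1$ runs through the ear, so its length is at least $|\alpha|+|\varepsilon|+|\beta|=\rho$.

\medskip
\noindent\emph{Step 4: the phase function.} By Step 3, $g^m$ sends paths which lift to $Q_0$ to paths which lift to $Q_0$. By Step 2, every excursion in $w_k$ then has level congruent to $k$ modulo $m$. If $w_k$ crosses the edge $e$, put $\varphi(e)=k$. This is well defined modulo $m$, since for large $n$ the path $g^n(e)$ contains an excursion, whose level is congruent to $k+n$. Each turn of $w_k$ joins two edges with the same phase, and $Q_\infty=Q$. So $\varphi$ extends over all vertices other than $*$.
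\end{proof}

\section{Ensuring There Are Three Exits}\label{three}

Now let $f$ be strongly irreducible, and let $g:Q\to Q$ be the map on its band graph. A region is connected and misses $\Lambda^-$, so it either lies in $\cU_+$ or stays in $Y$ under all forward iterates. Since $f$ is atoroidal, \emph{every large region lies in $\cU_+$}. In particular there is at least one band, as otherwise $\partial X$ would consist of reducing curves.

Choose a strongly connected component $\cS$ of the band digraph which receives no arrow from any other component. It contains a cycle by Lemma \ref{minimal}. Let $Z\subset Q$ consist of all vertices and all edges not in $\cS$. This subgraph is $g$-invariant, and the induced based immersion $g'$ of $Q/Z$ has irreducible transition matrix.

\begin{lemma}\label{source}
We have $\rho(g')>1$.
\end{lemma}

\begin{proof}
Otherwise $\cS$ is a single cycle. Let $B$ be one of its bands. For each $k\geq1$, the set $B\cap f^k(X)$ is a single horizontal subrectangle of $B$. The closures of the parts of $B$ above and below it lie in $\cU_-$. The horizontal sides of these subrectangles converge to arcs of $\Lambda^+$ which separate the top of $B$ from its bottom. So the top and bottom of a lift $\widetilde B$ lie in different escaping domains.

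Let $k$ be twice the length of the cycle. Some lift of $f^k$ maps a vertical subrectangle of $\widetilde B$ onto the lift of $B\cap f^k(X)$ in $\widetilde B$, top to top and bottom to bottom. It preserves both domains, contrary to Lemma \ref{acyl}.
\end{proof}

\begin{lemma}\label{notforest}
If $Z$ is not a forest, then $\lambda(f)^{\lfloor m/2\rfloor}\geq2$.
\end{lemma}

\begin{proof}
Let $w$ be an excursion, or a cyclically reduced loop avoiding $*$. We claim that the number of edges in $g^k(w)$ is unbounded. If not, the iterates of $w$ are eventually periodic, and we obtain a periodic loop avoiding $*$ or a periodic excursion.

A periodic loop avoiding $*$ gives an essential closed curve whose iterates are all homotopic into $Y$, which is impossible. A periodic excursion lifts to a chain of bands and simply connected regions in $\widetilde\Sigma$, running between lifts of two large regions. Some lift of a positive power of $f$ maps each member of the chain into itself. It therefore preserves the escaping domains at the two ends. These are separated by a leaf of $\Lambda^-$, contrary to Lemma \ref{acyl}. This proves the claim.

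Suppose $Z$ contains a cycle. By the claim and (I2), the set of excursions which occur in the paths $g^k(e)$, with $e\subset Z$, is nonempty and finite. Each of them has an iterate consisting of two or more members of the same set. So $\rho(g|_{Z_*})>1$. By Lemma \ref{collapse}, one of $Z_*$ and $Q/Z$ has first Betti number at most $\lfloor m/2\rfloor$. Apply Proposition \ref{two} to that graph.
\end{proof}

For the next three lemmas, assume that $Z$ is a forest. Let $\cB'$ be the union of the bands in $\cS$. The vertices of $Q/Z$ other than $*$ are the simply connected components of $X-\cB'$. Let $\cA$ be the union of the remaining components. It is open in $X$, and $f(\cA)\subset\cA$. Since $Z$ is a forest, each component of $\cA$ consists of exactly one large region, with trees of bands and simply connected regions attached.

\begin{lemma}\label{whitehead}
The Whitehead graph of every exit of $g'$ is connected.
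\end{lemma}

\begin{proof}
This is clear at interior points of edges. We prove it for every vertex $v\neq*$ which eventually maps to $*$. Such vertices are not periodic, so by induction we may assume the claim for all vertices mapping to $v$.

Let $P$ be the disk in $X-\cB'$ corresponding to $v$. Each component of $P\cap f(X)$ is the image of a component of $X-f^{-1}(\cB')$. The latter is either a gap between consecutive sub-bands, or corresponds to a vertex mapping to $v$. In both cases, the sides of $P$ met by its image lie in one component of the Whitehead graph of $v$. If that graph were disconnected, the union of the sides of $P$ with $P\cap f(X)$ would have two components containing sides. An arc in $P-f(X)$ with endpoints on $\partial X$ would then separate two sides of $P$. Such an arc is essential in $Y$, contrary to Lemma \ref{minimal}.
\end{proof}

Every orbit in $\cU_-$ has a first point in $X$, and these first points form the set $X-f(X)$. Let $R\subset S_-$ be the set of orbits whose first point in $X$ lies in $\cA$. Since $\cA$ is open in $X$ and forward invariant, $R$ is open. Let $\widehat R$ be its preimage in $\cU_-$.

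\begin{lemma}\label{count}
The set $R$ is a nonempty finite union of disjoint open disks, and
\[
\kappa(g')=\chi(R)-\chi(S_+)\geq 1+|\chi(S_+)|\geq3.
\]
\end{lemma}

\begin{proof}
We use the Euler characteristic with compact supports, $\chi_c$. It is additive on the sets below, which are cut out by finitely many geodesic arcs and curves, and it equals $\chi$ for a surface without boundary. Put $U=\overline{U_+}$. Then
\[
(\cA-U)\sqcup(U-f(U))=\cA-f(U)=(\cA-f(\cA))\sqcup f(\cA-U),
\]
so $\chi_c(\cA-f(\cA))=\chi_c(U-f(U))=\chi(S_+)$. Next,
\[
\cA-f(\cA)=(\cA-f(X))\sqcup f(P),\qquad\text{where } P=(f^{-1}(\cA)\cap X)-\cA.
\]
The first piece maps bijectively onto $R$. The set $P$ contains one disk for each exit of $g'$. If the exit has valence $d$, this disk has $d$ closed sides removed, and contributes $1-d$. The rest of $P$ consists of half-open rectangles between a side of a band and the nearest component of $f^{-1}(\cB')$, and these contribute $0$. Hence $\chi(S_+)=\chi(R)-\kappa(g')$.

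Suppose $R$ is empty. Then $\kappa(g')>0$, so there is an exit. Also $f^{-1}(\cA)\subset X$, so the disk of that exit is an entire component of $f^{-1}(\cA)$. But no component of $\cA$ is simply connected. So $R$ is nonempty.

It remains to show that every simple closed curve $c\subset R$ bounds a disk in $R$. Put $\cA_\infty=\bigcup_kf^{-k}(\cA)$, an open set containing $\widehat R$. Each lift of a component of $\cA$ contains exactly one lift of a large region, and large regions map into large regions. Thus each component of the preimage of $\cA_\infty$ in $\widetilde\Sigma$ determines a positive escaping domain, equivariantly. If $c$ were essential in $S_-$, it would give a nontrivial element of $\pi_1(N)$ preserving both a negative and a positive escaping domain. So $c$ bounds a disk in $S_-$. Lift this to a disk $\Delta\subset\cU_-$ with $\partial\Delta\subset\widehat R$.

Suppose $\Delta\not\subset\widehat R$. After translating by a power of $f$, the disk $\Delta$ contains a component $C$ of $(X-\cA)-f(X)$. This component meets a band of $\cB'$. Otherwise it would be a component of $X-f(X)$, bounded by closed geodesics, lying inside a disk. Hence $C$ crosses that band from side to side. Every band of $\cB'$ contains an arc of $\Lambda^-$ whose forward orbit stays in $\cB'$, and the leaf containing such an arc misses $\cA_\infty$. This leaf meets $\Delta$ but not $\partial\Delta$, which is impossible for a complete geodesic. So $\Delta\subset\widehat R$.
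\end{proof}

\begin{lemma}\label{nophase}
For $n\geq2$, the map $g'$ has no phase function modulo $n$.
\end{lemma}

\begin{proof}
A phase function gives a locally constant map $\varphi:X-\cA\to\ZZ/n$ with $\varphi(f(x))=\varphi(x)+1$ whenever both sides are defined. Using the first point of each orbit in $X$, this rule extends $\varphi$ to a locally constant function on $\cU_--\widehat R$. By Lemma \ref{count}, $\widehat R$ is a locally finite union of relatively compact open disks in $\cU_-$. Each has connected frontier, so $\varphi$ extends over all of $\cU_-$, still obeying the rule. In particular, $\varphi$ is locally constant on
\[
V=\overline{U_-}\cup(X-\cA)=\Sigma-\operatorname{int}\cA.
\]

Shrink the large regions slightly to a closed subsurface $\cA_0\subset\cU_+$ with compact boundary. Then $\operatorname{int}\cA-\cA_0$ is a finite union of open annuli, and the frontier of each meets $V$ in a connected set. So $\varphi|_V$ extends to a locally constant function on $\Sigma-\cA_0$.

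Choose $x\in U_-$ and a path in $\Sigma$ from $x$ to $f^{-1}(x)$. The sets $f^k(\cA_0)$ leave every compact set, so for large $k$ the image of this path under $f^{-k}$ misses $\cA_0$. Its endpoints have phases differing by $1$, a contradiction.
\end{proof}

\begin{proposition}\label{lower}
If $f$ is strongly irreducible and $\chi(f)=-m$, then $m\geq1$ and $\lambda(f)\geq\lambda_m$. If $m$ is odd and equality holds, then $S_+$ and $S_-$ are connected surfaces of genus two.
\end{proposition}

\begin{proof}
Lemma \ref{source} and Proposition \ref{two} give $m\geq1$. If $Z$ is not a forest, Lemma \ref{notforest} gives $m\geq2$ and $\lambda(f)^m\geq4$. For odd $m$ it gives $\lambda(f)^m\geq4\lambda(f)>\lambda(f)+3$, and so $\lambda(f)>\lambda_m$.

If $Z$ is a forest, we apply Proposition \ref{refined} to $g'$, using Lemmas \ref{source}, \ref{whitehead}, \ref{count} and \ref{nophase}. The number $\rho=\rho(g')\leq\lambda(f)$ satisfies
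\[
\rho^m\geq2+|\chi(S_+)|\geq4,
\]
and $\rho^m\geq\rho+3$ if $m\geq3$. Hence $\lambda(f)\geq\lambda_m$. Since $\lambda_m^{\,m}<5$, equality forces $\chi(S_+)=-2$. Applying this to $f^{-1}$ gives $\chi(S_-)=-2$.
\end{proof}

\section{Plumbing Rectangles}\label{plumbing}

We turn to the examples. The input consists of rectangles $R_1,\dots,R_m$ and a finite set of \emph{strips}, each with a source rectangle and a target rectangle. Strips with the same source are ordered from left to right, and strips with the same target from bottom to top. Every rectangle is both a source and a target. Let $M_{ij}$ be the number of strips from $R_i$ to $R_j$.

Pair each NE or SW corner of a rectangle with an NW or SE corner of a rectangle. Join paired corners by ribbons to form an oriented surface $Y$ with $\chi(Y)=-m$. Its boundary splits as $\partial_+Y\sqcup\partial_-Y$, where $\partial_+Y$ contains the vertical sides of the rectangles and $\partial_-Y$ contains the horizontal sides.

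Take two copies $Y_1$ and $Y_2$ of $Y$. For each strip, glue a vertical subrectangle of its source in $Y_1$ to a horizontal subrectangle of its target in $Y_2$, preserving left, right, top and bottom. The subrectangles are disjoint, avoid the corners, and occur in the given orders. The boundary of the resulting surface consists of $\partial_+Y_1$, $\partial_-Y_2$ and some further circles, which we call \emph{free}. Attach a compact oriented surface, the \emph{cap}, along all the free circles. We obtain a surface
\[
\Omega=W_-\cup Y_1=Y_2\cup W_+,
\]
where $W_\pm$ is bounded by two copies of $\partial_\pm Y$. Define
\[
\Sigma=\cdots\cup W_-\cup W_-\cup Y\cup W_+\cup W_+\cup\cdots.
\]
Let $f$ map $W_-\cup Y$ to $Y\cup W_+$ using the two descriptions of $\Omega$, and shift all other copies of $W_\pm$ one step to the right. Identifying the two copies of $\partial_\pm Y$ in $W_\pm$ gives a closed surface $S_\pm$.

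\begin{lemma}\label{model}
Suppose that $S_+$ and $S_-$ are connected of genus at least two, and that $Y$ is connected or $M$ is primitive. Then $\Sigma$ is connected, $f$ is end-periodic with core $Y$, and $\lambda(f)$ is at most the spectral radius of $M$. The pair $(N,S_+)$ is homotopy equivalent to a relative cell complex with $m$ one-cells and $m$ two-cells. Its boundary matrix over $\ZZ[t^{\pm1}]$ is $I-tM$.
\end{lemma}

\begin{proof}
The part of $R_i\subset Y_1$ to the left of all strips crosses $W_+$, from the left side of a rectangle in $Y_2$ to the left side of $R_i$ in $Y_1$. Some of these pieces join up to form a loop in $S_+$ which always crosses $\partial_+Y$ in the same direction. So the infinite cyclic cover of $S_+$ dual to $\partial_+Y$ has finitely many components, each with two nonplanar ends. The part of $\Sigma$ to the right of $Y$ is one half of this cover, and it is a positive ladder $U_+$. The same argument applies on the left.

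Every component of $\Sigma$ contains a translate of a rectangle, and $f(R_i)$ meets $R_j$ whenever $M_{ij}>0$. Under either hypothesis, it follows that $\Sigma$ is connected.

The surface $X=Y\cup U_+$ deformation retracts onto the union of $\overline{U_+}$ with one horizontal arc in each rectangle. The image of the $i$th arc runs $M_{ij}$ times over the $j$th, always from left to right, and otherwise lies in $\overline{U_+}$. Therefore $i(f^k(\partial_-Y),\partial_+Y)=O(\|M^k\|)$, and Lemma \ref{coding} bounds $\lambda(f)$. The last claim holds because $(N,S_+)$ is homotopy equivalent to the mapping torus of $f$ on the pair $(X,\overline{U_+})$.
\end{proof}

Using vertical arcs gives the same description of $(N,S_-)$, with matrix $I-t^{-1}M^T$.

\begin{example}[The map $a_m$]\label{exA}
Take one strip from $R_i$ to $R_{i+1}$ for each $i<m$, and two strips from $R_m$ to $R_1$, ordered in any way. Then $M^m=2I$. Pair the NE corner of $R_i$ with its NW corner, and the SE corner of $R_i$ with the SW corner of $R_{i+1}$, with indices modulo $m$. Then $Y$ is connected, and every component of $\partial_-Y$ is nonzero in $H_1(X,\overline{U_+})=\ZZ^m$. Let the cap be connected, of any genus at least two. Then $W_\pm$ is connected and $\Sigma$ is the ladder surface. Call the resulting map $a_m$.
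\end{example}

\begin{proof}[Proof of part (1) of the Main Theorem]
Lemma \ref{model} gives $\lambda(a_m)\leq2^{1/m}$. Let $c$ be a component of $\partial_-Y$. The geodesic representatives of the curves $a_m^k(c)$ are disjoint, so they meet the tightened core in finitely many isotopy classes of arcs and curves. Hence
\[
\|M^k[c]\|=O\big(1+i(a_m^k(c),\partial_+Y)\big),
\]
and Lemma \ref{coding} gives $\lambda(a_m)=2^{1/m}$. The core $Y$ shows that $|\chi(a_m)|\leq m$, and the lower bound of Section \ref{warmup} forces equality.
\end{proof}

\begin{example}[The map $b_m$]\label{exB}
Take a strip $e_i$ from $R_i$ to $R_{i+1}$ for each $i<m$, and four strips $1,2,3,4$ with target $R_1$. From bottom to top, these four are ordered $2,1,4,3$. The strips $2,3,4$ have source $R_m$, in this order from left to right. If $m\geq2$, the strip $1$ has source $R_{m-1}$ and lies to the left of $e_{m-1}$. If $m=1$, it is the leftmost strip of $R_1$. The matrix $M$ is primitive. Its characteristic polynomial is $x^m-x-3$ for $m\geq2$, and $x-4$ for $m=1$.

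To choose the ribbons, first plumb the rectangles alone. Travel along those parts of the horizontal sides in the first copy, and of the vertical sides in the second copy, which remain on the boundary. On reaching a corner of a rectangle, jump to the same corner in the other copy. The corners of the strips are met in the cyclic order
\begin{align*}
&\NE_4,\ \NE_{e_{m-1}},\dots,\NE_{e_1},\ \NE_3,\ \NW_4,\ \SW_3,\\
&\SE_2,\ \SE_{e_1},\dots,\SE_{e_{m-1}},\ \SE_4,\ \NE_1,\ \NW_{e_{m-1}},\ \NW_2,\\
&\SW_1,\ \SW_{e_{m-2}},\dots,\SW_{e_1},\ \SW_2,\ \SW_{e_{m-1}},\ \SE_1,\ \NE_2,\\
&\NW_3,\ \NW_{e_1},\dots,\NW_{e_{m-2}},\ \NW_1,\ \SW_4,\ \SE_3,
\end{align*}
where nonexistent strips are omitted. Every corner appears, so we get a single circuit. It makes $2m$ jumps at NE and SW corners of rectangles, and $2m$ jumps at NW and SE corners.

Regard the circuit as the boundary of a disk. Join the jumps of the first kind to those of the second kind by $2m$ disjoint chords, and let this pairing define the ribbons. The free circles then correspond to the $2m+1$ pieces into which the chords cut the disk. Cap each free circle with a disk. There are $m+3$ strips, so
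\[
\chi(\Omega)=-2m-(m+3)+(2m+1)=-m-2,\qquad \chi(S_\pm)=\chi(\Omega)-\chi(Y)=-2.
\]
Every component of $W_\pm$ contains a capping disk. The two disks adjacent to a chord are joined in $S_\pm$ across the corresponding ribbon. So $S_\pm$ is connected of genus two, and Lemma \ref{model} applies. Call the resulting map $b_m$.
\end{example}

\section{Ensuring the Examples Are Strongly Irreducible}\label{irreducible}

In both examples, every eigenvalue of $M$ has modulus greater than $1$. For $b_m$ with $m\geq2$, this holds because $|x^m-x|\leq2$ on the closed unit disk.

\begin{lemma}\label{expanding}
In the setting of Lemma \ref{model}, suppose every eigenvalue of $M$ has modulus greater than $1$. Then $N$ is atoroidal, and every essential annulus in $N$ runs from $S_+$ to $S_-$.
\end{lemma}

\begin{proof}
Since $\det(I-M)\neq0$, we have $H_*(N,S_+;\QQ)=0$. By duality, every embedded torus, and every embedded annulus with boundary in $S_+$, cuts off a submanifold $N_0$ disjoint from $S_-$.

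Consider an incompressible torus. It is not homologous to the norm-minimizing surface $S_+$, so $N_0$ lies in the interior of $N$. After an isotopy the torus is transverse to the fibration of the interior \cite{Thu86}. So $N_0$ fibers, with a compact fiber $F$ whose boundary is essential. The exact sequence of a triple gives a surjection
\[
H_1(N,S_+;\QQ[t^{\pm1}])\longrightarrow H_1(N_0,\partial N_0;\QQ[t^{\pm1}])=H_1(F,\partial F;\QQ)\neq0.
\]
The monodromy acts on the target with determinant $\pm1$. But its eigenvalues there are eigenvalues of $M$, a contradiction.

Now let $A$ be an essential annulus with $\partial A\subset S_+$. Replacing $N_0\cap S_+$ by $A$ gives a surface homologous to $S_+$, so $N_0\cap S_+$ is an annulus. As $N$ is irreducible and atoroidal, $N_0$ is a solid torus. The core of $A$ is the $p$th power of the core of $N_0$, and $p\geq2$ because $A$ is not boundary parallel. For some integer $a$, we thus have
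\[
H_1(N_0\cup S_+,S_+;\ZZ[t^{\pm1}])=\ZZ[t^{\pm1}]/(1+t^a+\dots+t^{(p-1)a}).
\]
With the same coefficients, $H_2(N,S_+)=0$, so $H_2(N,N_0\cup S_+)$ embeds in this torsion module. It is also torsion-free, since $N$ collapses from $S_-$ onto a relative $2$-complex. So it vanishes, and the module above embeds in $H_1(N,S_+;\ZZ[t^{\pm1}])$. Hence $1+t^a+\dots+t^{(p-1)a}$ divides $\det(I-tM)$. This is impossible, because that determinant has constant term $1$ and no roots on the unit circle. The argument for $S_-$ is symmetric.
\end{proof}

\begin{proposition}\label{odd}
The map $b_m$ is strongly irreducible for every $m\geq1$.
\end{proposition}

\begin{proof}
By Lemmas \ref{acyl} and \ref{expanding}, it suffices to exclude an essential annulus from $S_+$ to $S_-$. For this we use more variables.

Give the strips $1,2,3,4$ weights equal to the standard generators of $\ZZ^4$, and give each $e_i$ weight zero. Any weights on the ribbons determine a $\ZZ^4$-cover of $Y$. Plumb two copies of this cover, shifting each strip by its weight. The result covers the plumbing of $Y_1$ and $Y_2$, and the monodromy around a free circle is the signed sum of the weights it passes.

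The circuit of Example \ref{exB} passes each strip twice with each sign. Each ribbon contributes with opposite signs to the two pieces adjacent to its chord. The pieces and chords form a tree, so we can choose the ribbon weights to make every monodromy vanish. The cover then extends over the caps, and we obtain a $\ZZ^4$-cover of $\Sigma$ with a lift of $b_m$ commuting with the deck group.

This gives a homomorphism from $\pi_1(N)$ to $H=\ZZ^4\times\langle t\rangle$. The digraph of $M$ has four simple cycles, one through each of the strips $1,2,3,4$, and all of them pass through $R_1$. Their classes $x_1,\dots,x_4$, together with $t$, form a basis of $H$. The cell complex of Lemma \ref{model} shows that the module $H_1(N,S_+;\ZZ[H])$ has order
\[
\tau=1-x_1-x_2-x_3-x_4.
\]

Suppose an essential annulus runs from $S_+$ to $S_-$. Cut $N$ along it into one or two pieces $N'$, and write $S'=N'\cap S_+$. By excision, with any coefficients, $H_*(N,S_+)$ is the direct sum of the groups $H_*(N',S')$. In particular $H_1(N',S';\QQ)=0$. Each $S'$ is a torus with one or two holes, so $b_1(N')\leq3$. The order of $H_1(N',S';\ZZ[H])$ is therefore, up to a unit, supported in a subgroup of $H$ of rank at most three. Since $\tau$ is irreducible, it agrees with one of these orders up to a unit. But the support of $\tau$ lies in no coset of such a subgroup.
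\end{proof}

\begin{proposition}\label{even}
For every $k\geq1$, the ladder surface has a strongly irreducible end-periodic homeomorphism $f$ with $|\chi(f)|\leq2k$ and $\lambda(f)\leq2^{1/k}$.
\end{proposition}

\begin{proof}
Let $Y$, $W_\pm$ and $N_1$ be the core, the layers and the compactified mapping torus of $a_k$. Let $Y'$, $W'_\pm$ and $N_1'$ be those of $a_k^{-1}$. Glue $\partial_+Y'$ to $\partial_-Y$. The surfaces $W'_+$ and $W_-$ are connected and have the same genus, so there is an orientation-preserving homeomorphism $\psi:W_+'\to W_-$ compatible with this gluing. The composition
\[
W'_-\cup Y'\cup Y\longrightarrow Y'\cup W'_+\cup Y\xrightarrow{\ \psi\ }Y'\cup W_-\cup Y\longrightarrow Y'\cup Y\cup W_+
\]
defines an end-periodic homeomorphism $f$ of the ladder surface, with core $Y'\cup Y$ of Euler characteristic $-2k$. As in Lemma \ref{model}, $X$ is homotopy equivalent to $\overline{U_+}$ with $2k$ arcs attached. The transition matrix on these arcs is block triangular, with diagonal blocks $M$ and $M^T$. So $\lambda(f)\leq2^{1/k}$ for every choice of $\psi$.

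The compactified mapping torus $N$ of $f$ is obtained by gluing the positive boundary of $N_1'$ to the negative boundary $S$ of $N_1$, using $\psi$. Let $j\subset S$ be the image of $\partial_-Y$, so that cutting $S$ along $j$ gives $W_-$. Put an essential torus or annulus of $N$ in minimal position with respect to $S$. By Lemma \ref{expanding}, it must be an annulus made of one annulus crossing $N_1'$ and one crossing $N_1$. These meet in an essential curve $c\subset S$.

Let $F\subset S$ be the intersection of $S$ with the characteristic submanifold of $N_1$, which contains every essential annulus of $N_1$ up to isotopy \cite{JS79}. A curve which cobounds an annulus with $S_+$ and lifts to the infinite cyclic cover is zero in $H_1(N_1,S_+;\ZZ[t^{\pm1}])$. The components of $j$ are nonzero there, since they are nonzero in $\ZZ^k$ and $M$ is injective. So neither $c$ nor any component of $\partial F$ is isotopic to a component of $j$, and $F\neq S$. The same holds for the corresponding subsurface $F'$ of the boundary of $N_1'$.

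If $F$ or $F'$ is empty, then $c$ cannot exist. Otherwise, choose boundary curves $\gamma$ of $F$ and $\gamma'$ of $F'$. The curves $\gamma$, $\psi(\gamma')$ and $c$ all meet $W_-$ essentially, and $c$ can be made disjoint from each of the other two. So the projections of $\gamma$ and $\psi(\gamma')$ to the arc and curve graph of $W_-$ are at distance at most $2$. Composing $\psi$ with a high power of a pseudo-Anosov map of $W_-$ makes this distance arbitrarily large \cite{MM99}. For such $\psi$, the manifold $N$ is atoroidal and acylindrical, and Lemma \ref{acyl} applies.
\end{proof}

\begin{proof}[Proof of part (2) of the Main Theorem]
The lower bound is Proposition \ref{lower}. For odd $m$, let $f=b_m$. For $m=2k$, let $f$ be given by Proposition \ref{even}. In both cases $f$ is strongly irreducible, $|\chi(f)|\leq m$ and $\lambda(f)\leq\lambda_m$. The sequence $\lambda_m$ is strictly decreasing, since $4^{1/m}<\lambda_m<4^{1/(m-1)}$ for odd $m\geq3$. So the lower bound forces $\chi(f)=-m$ and $\lambda(f)=\lambda_m$.
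\end{proof}

\section{Discussion and Further Questions}\label{discussion}

The two cases in part (2) of the Main Theorem reflect two different mechanisms. For even $m$, the minimum is reached by stacking two horseshoes with two strips each, and the dynamics is not transitive. For odd $m$, it is reached by a single horseshoe with four strips. In the second situation our argument gives the stronger inequality $\lambda(f)^m\geq2+|\chi(S_+)|$, which involves the topology of the ends as well as that of the core.

\begin{question}
For odd $m$, which compactified mapping tori realize $\lambda_m$? Are there only finitely many as $m$ varies?
\end{question}

An end-periodic map is called \emph{irreducible} if it has no periodic curves, no reducing curves, and no periodic lines joining an attracting end to a repelling end \cite{FKLL23}. This class lies between the two classes treated here.

\begin{question}
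What is the least stretch factor greater than $1$ of an irreducible end-periodic homeomorphism with core characteristic $-m$?
\end{question}

Finally, our results do not settle the problem for closed surfaces. The arguments of Sections \ref{warmup} and \ref{exits} need a fixed base point. An attracting end supplies one, but a pseudo-Anosov map of large genus need not have any short periodic orbit. On the other hand, Landry--Minsky--Taylor show that every atoroidal end-periodic map arises by spinning the fiber of a closed hyperbolic $3$-manifold \cite{LMT}.

\begin{question}
Can a surface transverse to a pseudo-Anosov suspension flow take the place of the base point, and yield a sharp lower bound for $\liminf_{g\to\infty}\delta_g^{\,g}$?
\end{question}

\end{document}
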